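\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Tangent balls under the forced flat flow]{Tangent balls under the flat flow with a forcing term: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Julin and Niinikoski proved that every flat flow of the mean curvature equation with bounded forcing in $\R^n$ immediately joins two tangent balls by a neck, whose radius grows at least linearly in time. We give a short proof, in which every time step, including the first one, is handled by the divergence theorem and two explicit vector fields. Neither regularity theory nor symmetrization is needed. The argument has explicit constants and, for balls of radius $r$, yields a neck of radius at least $\frac12 (rt)^{1/3}$.
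\end{abstract}

\maketitle

\section{Introduction}

This note concerns sets $E_t\subset\R^n$ whose boundaries move with normal velocity
\begin{equation}\label{flow}
V_t=-H_{E_t}+f(t),
\end{equation}
where $H_{E_t}$ is the mean curvature and the forcing term $f$ is bounded and measurable. If the initial set consists of two tangent balls, the level set solution of \eqref{flow} can fatten at once \cite{BP,GK}, and it then leaves open whether the balls merge. The flat flow, constructed by minimizing movements \cite{ATW,LS}, always merges them. This was proved in the plane by Fusco, Julin and Morini \cite{FJM} and in all dimensions by Julin and Niinikoski \cite[Theorem 1.1]{JN}. Our purpose is to give a simpler proof of the latter result. We obtain it in the following stronger form, where $x=(x_1,x')\in\R\times\R^{n-1}$ and the balls have been centered at $\pm re_1$ by a rigid motion.

\begin{theorem}\label{thm1}
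Let $E_0\subset\R^n$, $n\ge2$, be the union of the tangent balls $B(-re_1,r)$ and $B(re_1,r)$, or any bounded set of finite perimeter containing them. Let $(E_t)_{t\geq 0}$ be a flat flow starting from $E_0$ with a forcing term satisfying $|f|\le C_0$, and set
\[
c_1=C_0+\frac{2n}{r},\qquad c_2=128\,rc_1^2,\qquad \delta=\frac{1}{r(16c_1)^3}.
\]
Then for every $t\in(0,\delta)$ the set $E_t$ contains the dumbbell
\[
A_t=B(-re_1,r-c_1t)\cup\Big\{x: |x_1|<r,\ |x'|<\tfrac12(rt)^{1/3}\Big\}\cup B(re_1,r-c_1t).
\]
The set $A_t$ is simply connected and contains the ball $B(0,c_2t)$.
\end{theorem}

The lower bound for the neck in \cite{FJM,JN} is linear in $t$. The exponent $1/3$ is the one found by Gulliver and Koo \cite{GK} for the growth of the level set solution; see also \cite{Ne} for an asymptotic analysis of the early stage of coalescence. We prove no upper bound here. In \cite[Theorem 1.2]{JN} the merging of tangent balls is combined with the results of \cite{DM} to classify the stationary sets of \eqref{flow}. Theorem \ref{thm1} serves that purpose equally well, and we do not repeat the deduction.

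We close the introduction by comparing the two proofs. In \cite{JN} the first time step is treated separately, and a neck is produced by Schwarz symmetrization and an energy estimate. In the later steps a barrier is placed inside the minimizer by means of an $L^\infty$-estimate for the scheme, and then widened until it touches the boundary. Regularity theory makes the Euler--Lagrange equation available at the touching point, and this gives a contradiction.

From \cite{JN} we keep the induction over time steps and the shape of the barrier, namely two shrinking balls joined by a neck with parabolic profile. We replace the touching argument by a comparison based on the divergence theorem (Lemma \ref{comp}). This is a variant of the method of sub-calibrations of De Philippis and Paolini \cite{DP}. Calibrating vector fields are also a familiar tool for minimizing movements, see \cite{Ch,CMP}. Their advantage in our problem is that only the two ends of the neck have to be known to lie in the minimizer. Thus the argument that widens a neck also creates one. We also choose the necks so that a dilation maps each of them into the preceding one, which bounds their speed in one line. The neck of radius $s$ has length $2s^2$, and its profile has curvature of order $s^{-2}$. It can therefore expand with speed of order $s^{-2}$, which accounts for the exponent $1/3$.

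\section{Notation and preliminaries}

Balls $B(x,r)$ are open, and $|E|$ is the Lebesgue measure of $E$. The signed distance function of $E$ is
\[
\bar d_E(x)=\dist(x,E)-\dist(x,\R^n\setminus E).
\]
If $E$ has finite perimeter, we write $\pa^*E$ for its reduced boundary, $\nu_E$ for its outer unit normal and $P(E)=\Ha^{n-1}(\pa^*E)$ for its perimeter. By their definition $\pa^*E$ and $\nu_E$ are local: two sets that agree in an open set have the same reduced boundary and the same normal there.

We need two textbook facts about bounded sets of finite perimeter $E$ and $F$. The first is the inequality \cite[Lemma 12.22]{Ma}
\begin{equation}\label{submod}
P(E\cup F)+P(E\cap F)\le P(E)+P(F).
\end{equation}
The second is the divergence theorem \cite[Theorem 15.9]{Ma}, which we write as
\begin{equation}\label{gauss}
P(E)-\int_E\Div X\dd x=\int_{\pa^*E}\big(1-\langle X,\nu_E\rangle\big)\dd\Ha^{n-1}
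\qquad\text{for } X\in C^1(\R^n;\R^n).
\end{equation}

\section{Flat flows and a comparison lemma}

We use the same definition of a flat flow as \cite{JN}. For $h>0$ and $\Lambda\in\R$ let
\[
\mathcal F_{h,\Lambda}(F,E)=P(F)+\frac1h\int_F\bar d_E\dd x-\Lambda|F|.
\]
Starting from $E^{h,0}=E_0$, choose $E^{h,k+1}$ to be any minimizer of $\mathcal F_{h,\Lambda}(\,\cdot\,,E^{h,k})$ among bounded sets of finite perimeter, where $\Lambda\in[-C_0,C_0]$ is the mean value of $f$ on $[kh,(k+1)h]$. A family $(E_t)_{t\ge0}$ of bounded sets of finite perimeter is a \emph{flat flow} if, along some sequence $h_j\to0$,
\begin{equation}\label{limit}
\big|E^{h_j,\lfloor t/h_j\rfloor}\,\Delta\, E_t\big|\to0\qquad\text{for every }t\ge0.
\end{equation}

As in \cite{JN}, the sets $E^{h,k}$ and $E_t$ are represented so that $\pa E=\overline{\pa^*E}$. We use this convention only through the implication
\begin{equation}\label{repr}
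V\text{ is open and }|V\setminus E|=0\quad\Longrightarrow\quad V\subset E.
\end{equation}
To see it, note that such a set $V$ lies in $\overline E$ and does not meet $\pa^*E$, hence does not meet $\pa E$. The implication also holds if sets are identified with their points of density one, as in \cite{FJM}.

The following lemma is all we need to know about minimizers.

\begin{lemma}\label{comp}
Let $E$ be bounded and non-empty, let $|\Lambda|\le C_0$ and let $F$ be a minimizer of $\mathcal F_{h,\Lambda}(\,\cdot\,,E)$, represented as above. Let $U\subset F$ be open, possibly empty, and let $G$ be a bounded open set with Lipschitz boundary. Assume that there is $X\in C^1(\R^n;\R^n)$ such that
\begin{itemize}
\item[(i)] $|X|\le1$ in $\overline G$, and $X=\nu_G$ at $\Ha^{n-1}$-almost every point of $\pa G\setminus U$,
\item[(ii)] $\Div X+\bar d_E/h+C_0<0$ in $G$.
\end{itemize}
Then $G\subset F$.
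\end{lemma}

\begin{proof}
We compare the right-hand sides of \eqref{gauss} for the sets $G$ and $G\cap F$. These sets agree in $U$, so the contributions from $U$ are equal. By (i), the contribution from $\R^n\setminus U$ is zero for $G$ and non-negative for $G\cap F$. Hence
\[
P(G)-\int_G\Div X\dd x\le P(G\cap F)-\int_{G\cap F}\Div X\dd x .
\]
Together with \eqref{submod} this gives
\[
P(F\cup G)-P(F)\le P(G)-P(G\cap F)\le\int_{G\setminus F}\Div X\dd x .
\]
By the minimality of $F$,
\[
0\le\mathcal F_{h,\Lambda}(F\cup G,E)-\mathcal F_{h,\Lambda}(F,E)
\le\int_{G\setminus F}\Big(\Div X+\frac{\bar d_E}{h}+C_0\Big)\dd x .
\]
The integrand is negative by (ii). Thus $|G\setminus F|=0$, and $G\subset F$ by \eqref{repr}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
The scheme and the statement are unchanged if we divide lengths by $r$, divide $t$ and $h$ by $r^2$, and multiply $f$ and $C_0$ by $r$. We may therefore take $r=1$, so that $c_1=C_0+2n\geq 4$. For $0\le t<\delta=(16c_1)^{-3}$ let
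\[
\rho_t=1-c_1t\qquad\text{and}\qquad s_t=\tfrac12t^{1/3}.
\]
For $0<t<\delta$ we have
\begin{equation}\label{small}
32c_1s_t<1\qquad\text{and hence}\qquad c_1t=8c_1s_t^3<\tfrac14s_t^2 .
\end{equation}
In particular, $s_t<1/128$ and $\rho_t>1/2$. The barrier at time $t$ consists of the balls
\[
U_t=B(-e_1,\rho_t)\cup B(e_1,\rho_t)
\]
and of the neck
\[
N_t=\big\{x:|x_1|<s_t^2,\ |x'|<\varphi_t(x_1)\big\},\qquad\text{where}\quad
\varphi_t(x_1)=s_t+\frac{x_1^2}{2s_t^2}.
\]
For $t=0$ we set $N_0=\emptyset$. We claim that, for every $h>0$,
\begin{equation}\label{goal}
U_{kh}\cup N_{kh}\subset E^{h,k}\qquad\text{whenever } 0\le kh<\delta .
\end{equation}

For $k=0$ this is the assumption on $E_0$. Let $k\ge1$ and $t=kh<\delta$, and suppose that \eqref{goal} holds for $k-1$. We abbreviate $E=E^{h,k-1}$, $F=E^{h,k}$, $\rho=\rho_t$, $s=s_t$ and $\varphi=\varphi_t$. Steps 1 and 2 complete the induction, and in Step 3 we let $h\to0$.

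\medskip

\textbf{Step 1:} We show that $U_t\subset F$.

Let $p=\pm e_1$, $G=B(p,\rho)$ and $X(x)=(x-p)/\rho$. Condition (i) of Lemma \ref{comp} holds with $U=\emptyset$. Since $B(p,\rho+c_1h)\subset E$, we have $\bar d_E<-c_1h$ in $G$. Therefore
\[
\Div X+\frac{\bar d_E}{h}+C_0<\frac n\rho-c_1+C_0=\frac n\rho-2n<0\qquad\text{in }G,
\]
and the lemma gives $G\subset F$.

\medskip

\textbf{Step 2:} We show that $N_t\subset F$.

This time we apply Lemma \ref{comp} with $G=N_t$, $U=U_t$ and
\[
X(x)=\frac{1}{\sqrt{1+\varphi'(x_1)^2}}\Big(-\varphi'(x_1),\frac{x'}{\varphi(x_1)}\Big).
\]
We have $|X|\le1$ in $\overline{N_t}$, and $X$ is the outer unit normal on the lateral boundary, where $|x'|=\varphi(x_1)$. Moreover,
\begin{equation}\label{size}
|x|^2\le s^4+\big(s+\tfrac12s^2\big)^2<\tfrac32s^2\qquad\text{in }\overline{N_t}.
\end{equation}
At the remaining points of $\pa N_t$ we have $x_1=\pm s^2$, so \eqref{size} and \eqref{small} give
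\begin{equation}\label{heads}
|x\mp e_1|^2=1-2s^2+|x|^2<1-\tfrac12s^2<1-2c_1t<\rho^2 .
\end{equation}
These points thus lie in $U_t$, and (i) holds.

To verify (ii), fix $x\in N_t$ and set $\sigma=s_{t-h}$ and $\lambda=\sigma^2/s^2=(1-h/t)^{2/3}$. Then $\lambda x\in\overline E$. Indeed, if $k=1$, then $\lambda x=0$ is the point where the two balls touch. If $k\ge2$, then $\lambda x\in N_{t-h}\subset E$, because
\[
|\lambda x_1|<\sigma^2\qquad\text{and}\qquad
|\lambda x'|<\lambda\varphi(x_1)=\frac{\sigma^2}{s}+\frac{(\lambda x_1)^2}{2\sigma^2}\le\varphi_{t-h}(\lambda x_1).
\]
Since $1-\lambda\le h/t$, and $|x|<2s$ by \eqref{size}, it follows that
\[
\frac{\bar d_E(x)}{h}\le\frac{(1-\lambda)|x|}{h}\le\frac{2s}{t}=\frac1{4s^2}.
\]
On the other hand, in $N_t$ we have $\varphi\ge s$, $|\varphi'|\le1$ and $\varphi''=s^{-2}$. As $2^{3/2}<3$, we get
\[
\Div X=-\frac{\varphi''}{(1+(\varphi')^2)^{3/2}}+\frac{n-1}{\varphi\,(1+(\varphi')^2)^{1/2}}
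\le-\frac1{3s^2}+\frac{n-1}{s}.
\]
Adding the two estimates and using \eqref{small}, we obtain
\[
\Div X+\frac{\bar d_E}{h}+C_0\le-\frac1{12s^2}+\frac{c_1}{s}<0\qquad\text{in }N_t .
\]
This is (ii). Hence $N_t\subset F$, and \eqref{goal} is proved.

\medskip

\textbf{Step 3:} We pass to the limit.

Fix $t\in(0,\delta)$. We first check that $A_t\subset U_t\cup N_t$. Let $|x_1|<1$ and $|x'|<s_t$. If $|x_1|<s_t^2$, then $x\in N_t$. Otherwise $s_t^2\le\pm x_1<1$ for one choice of sign. In this case $x$ is at least as close to $\pm e_1$ as the point $(\pm s_t^2,x')$ is, and $x\in U_t$ by the computation \eqref{heads}, which is valid for every $t\in(0,\delta)$.

Let $h_j$ be as in \eqref{limit}, and set $k_j=\lfloor t/h_j\rfloor$ and $t_j=k_jh_j$. Then $t_j\le t$ and $t_j\to t$. The set $A_t$ is defined by strict inequalities that depend continuously on $t$. Hence each of its points belongs to $A_{t_j}$ for all large $j$, and $A_{t_j}\subset E^{h_j,k_j}$ by \eqref{goal}. By dominated convergence and \eqref{limit},
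\[
|A_t\setminus E_t|\le|A_t\setminus E^{h_j,k_j}|+|E^{h_j,k_j}\setminus E_t|\to0 .
\]
Thus $A_t\subset E_t$ by \eqref{repr}.

Finally, the maps $(x_1,x')\mapsto(x_1,\mu x')$, $0\le\mu\le1$, form a deformation retraction of $A_t$ onto an interval of the $x_1$-axis, so $A_t$ is simply connected. It contains $B(0,s_t)$, and $s_t\ge\frac12\delta^{-2/3}t=c_2t$.
\end{proof}

\end{document}
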